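\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Frame sets for $B$-splines: wide strips and almost all lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The frame set of a window consists of the pairs $(a,b)$ for which it generates a Gabor frame along $a\Z\times b\Z$. For the $B$-spline of order $N\geq2$, the conditions $a<N$ and $ab<1$ are necessary, and they were known to be sufficient in the strip $b\leq 2/N$. We prove that they are sufficient in the strip $b\leq 2-1/\sqrt{N+1}$, whose height is asymptotically optimal. For $N=2$ we determine the frame set in the whole range $b<2$. For every $N$ and every $b\notin\{2,3,\dots\}$, we show that the two conditions are sufficient for all but countably many $a$. Thus the frame set conjecture for $B$-splines, although false, holds for almost every lattice.
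\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $g\in L^2(\R)$ and $a,b>0$. The Gabor system
$$
\cG(g,a,b)=\{M_{\ell b}T_{ka}g=\e^{2\pi i\ell b\,\cdot}g(\cdot-ka):\ \ell,k\in\Z\}
$$
is called a \emph{frame} if, for some constants $A,B>0$,
$$
A\|f\|_2^2\leq\sum_{\ell,k\in\Z}|\ip{f}{M_{\ell b}T_{ka}g}|^2\leq B\|f\|_2^2,\qquad f\in L^2(\R).
$$
A \emph{dual window} is then a function $h$ such that $\cG(h,a,b)$ is a frame and $f=\sum_{\ell,k}\ip{f}{M_{\ell b}T_{ka}h}M_{\ell b}T_{ka}g$ for all $f$. The books \cite{Chr,Gro} contain the general theory.

The \emph{frame set} of $g$ is
$$
\cF(g)=\{(a,b)\in\R_+^2:\ \cG(g,a,b)\text{ is a frame}\};
$$
see the survey \cite{GroM}. Few frame sets have been determined. Among them are those of
\begin{enumerate}
\item[(a)] the continuous integrable totally positive functions \cite{DGLST}, following earlier work that includes \cite{GS};
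\item[(b)] the characteristic function of an interval \cite{DS};
\item[(c)] the first Hermite function \cite{FP}.
\end{enumerate}

Christensen \cite{ChrP} asked for the frame sets of the $B$-splines
$$
g_1=\chi_{[-1/2,1/2]},\qquad g_N=g_1\ast g_{N-1}\quad(N\geq2).
$$
Put $\Omega_N=\{(a,b)\in\R_+^2:\ a<N,\ ab<1\}$. It was conjectured \cite{GroM} that, for $N\geq 2$, $\cF(g_N)$ is $\Omega_N$ with the lines $b=2,3,\dots$ removed. Lemvig and Nielsen \cite{LN} disproved this, and more obstructions were found in \cite{GhS2,GroP,Lem}. They all have $ab\in\Q$.

In the positive direction, Atindehou, Kouagou and Okoudjou \cite{AKO}, building on \cite{CKK1,CKK2,LN}, completed the proof that all points of $\Omega_N$ with $b\leq2/N$ give frames. Their main theorem treats a subset $T$ of this strip for the class $V_{N,a}$ of \emph{generalized $B$-splines} introduced in \cite{CKK2}. These are the even continuous functions with support $[-N/2,N/2]$ that increase strictly on $[-N/2,0]$ and satisfy a condition on their second differences. Beyond this strip, the known results include the lines $b=1,\frac12,\dots,\frac1{N-1}$ \cite{KS}, some regions for $N=2$ \cite{AFKO}, regions obtained from sampling inequalities \cite{GhS1}, and results on the hyperbolas $ab=1/q$ \cite{HL,SF}.

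\subsection{Our contributions}
We replace the height $2/N$ by a height that tends to $2$, settle the case $N=2$, $b<2$, and show that almost every point of $\Omega_N$ gives a frame. For comparison, and for later use, we first collect some known facts.

\begin{prop}\label{known}
Let $N\geq2$.
\begin{enumerate}
\item \cite{Chr,FK,GJKP} $\cF(g_N)$ is an open subset of $\Omega_N$ that does not meet the lines $b=2,3,\dots$.
\item \cite[Theorem 7]{LN} If $b>3/2$, $ab=p/q<1$ in lowest terms, and $\operatorname{dist}(b,\Z)\leq\frac1{Nq}$, then $(a,b)\notin\cF(g_N)$.
\item \cite{AKO} If $(a,b)\in\Omega_N$ and $b\leq\max\big(\frac2N,\frac4{N+3a}\big)$, then $(a,b)\in\cF(g_N)$.
\item \cite{HL,SF} If $ab=1/q$ with an integer $q\geq2$, and $b\geq3/2$, then $(a,b)\in\cF(g_2)$ if and only if $\operatorname{dist}(b,\Z)>\frac1{2q}$.
\end{enumerate}
\end{prop}

Our first result is the following.

\begin{thm}\label{th:strip}
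Let $N\geq2$ and $0<b\leq2-\frac1{\sqrt{N+1}}$. Then $\cG(g_N,a,b)$ is a frame if and only if $a<N$ and $ab<1$.
\end{thm}

The part $b\leq1$ holds for a large class of windows. For $\ell>0$, let $\cU_\ell$ be the set of real continuous functions with support $[-\ell,\ell]$ that increase strictly on $[-\ell,0]$ and decrease strictly on $[0,\ell]$.

\begin{thm}\label{th:class}
Let $g$ be the convolution of a function in $\cU_\ell$ with $n\geq0$ copies of $\chi_{[-\ell/2,\ell/2]}$. If $b\leq1/\ell$, $a<(n+2)\ell$ and $ab<1$, then $\cG(g,a,b)$ is a frame and has a continuous, compactly supported dual window.
\end{thm}

Since $V_{N,a}\subset\cU_{N/2}$, the case $n=0$ contains the frame assertion of the main theorem of \cite{AKO}, with no symmetry and no condition on second differences. Since $g_2\in\cU_1$, the case $\ell=1$, $n=N-2$ covers $g_N$ for all $b\leq1$.

For the hat function, the obstructions of Lemvig and Nielsen are the only ones below $b=2$.

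\begin{thm}\label{th:hat}
Let $(a,b)\in\Omega_2$ and $b<2$. Then $\cG(g_2,a,b)$ fails to be a frame if and only if $ab$ is rational, $ab=p/q$ in lowest terms, and $b\geq2-\frac1{2q}$.
\end{thm}

Our last theorem places no bound on $b$.

\begin{thm}\label{th:generic}
Let $N\geq2$, $(a,b)\in\Omega_N$ and $b\notin\{2,3,\dots\}$. If $a\notin\Q+b^{-1}\Q$, then $\cG(g_N,a,b)$ is a frame and has a continuous, compactly supported dual window.
\end{thm}

The closest earlier result is due to Belov and Kulikov \cite{BK}. They treat all irrational $ab$ for certain random windows, and for restrictions of analytic functions with a suitable essential singularity. These classes do not contain the $B$-splines.

Let $b_N$ be the supremum of all $\beta$ such that $\Omega_N\cap\{b<\beta\}\subset\cF(g_N)$.

\begin{cor}\label{cor:main}
Let $N\geq2$.
\begin{enumerate}
\item[(a)] We have $b_2=\frac74$ and $2-\frac1{\sqrt{N+1}}\leq b_N\leq2-\frac1{2N}$. Moreover, $\Omega_N\cap\{b\leq\frac32\}\subset\cF(g_N)$.
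\item[(b)] $\cF(g_N)$ is an open, dense subset of $\Omega_N$ of full measure.
\end{enumerate}
\end{cor}

\begin{rem}
These results do not determine $\cF(g_N)$ completely. We do not know whether $b_N=2-\frac1{2N}$ for $N\geq3$, nor whether $ab\notin\Q$ can replace the hypothesis on $a$ in Theorem~\ref{th:generic}. For rational $b$ the two hypotheses coincide.
\end{rem}

Theorems~\ref{th:class}, \ref{th:hat}, \ref{th:strip} and \ref{th:generic} are proved, in this order, in Sections~\ref{sec2}--\ref{sec5}.

\section{The strip $b\leq1/\ell$ for generalized $B$-splines}\label{sec2}

Throughout the paper, $\lambda=1/b$, and
$$
P(x)=\big[g(x+ja-k\lambda)\big]_{j,k\in\Z}
$$
is the matrix with row index $j$ and column index $k$. We use two standard facts \cite{Chr,Gro,RS}.

\begin{prop}\label{prop:RS}
Let $g$ be real and continuous, with $|g(x)|\leq C(1+|x|)^{-2}$.
\begin{enumerate}
\item[(a)] $\cG(g,a,b)$ is a frame if and only if $P(x)$ is bounded below on $\ell^2(\Z)$, uniformly in $x$.
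\item[(b)] Suppose that $g,h\in C_c(\R)$ are real and that $\sum_jh(x+ja)g(x+ja-k\lambda)=b\delta_{k,0}$ for all $x$ and $k$. Then $\cG(g,a,b)$ is a frame with dual window $h$.
\end{enumerate}
\end{prop}

They have the following consequences.

\begin{lemma}\label{lem:criteria}
Let $g\in C_c(\R)$ be real.
\begin{enumerate}
\item[(a)] Suppose that for each $x_0$ there are finite sets $J,K\subset\Z$ with $0\in K$ such that the $J\times K$ submatrix of $P(x_0)$ is injective, and the rows $j\in J$ of $P(x)$ are supported in $K$ for all $x$ near $x_0$. Then $\cG(g,a,b)$ is a frame with a dual window in $C_c(\R)$.
\item[(b)] If, for every $x$, the only bounded real solution of $P(x)c=0$ is $c=0$, then $\cG(g,a,b)$ is a frame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Near $x_0$ the submatrix has a left inverse that is continuous in $x$. Its row with index $0$ consists of continuous functions $u_j$, $j\in J$, with $\sum_ju_j(x)g(x+ja-k\lambda)=\delta_{k,0}$ for all $k\in\Z$. Cover $[0,a]$ by finitely many such neighborhoods $O_\nu$, with functions $u_{\nu,j}$. Choose $\varphi_\nu\in C_c(O_\nu)$ with $\sum_\nu\sum_{i\in\Z}\varphi_\nu(x+ia)=1$, and put $h(y)=b\sum_{\nu,j}(\varphi_\nu u_{\nu,j})(y-ja)$. Then
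$$
\sum_jh(x+ja)g(x+ja-k\lambda)=b\sum_{\nu,i}\varphi_\nu(x+ia)\,\delta_{k,0}=b\delta_{k,0}.
$$

(b) Write $f_c=\sum_kc_kg(\cdot-k\lambda)$, so that $(P(x)c)_j=f_c(x+ja)$. There is an $\eps>0$ with the following property: if $c$ is real, $|c_0|=1$ and $|c_k|\leq\e^{\eps|k|}$ for all $k$, then every coset $x+a\Z$ contains a point $y$ with $|y|\leq1/\eps$ and $|f_c(y)|\geq\eps$. Otherwise, letting $\eps\to0$ and passing to a subsequence, we would obtain a bounded nonzero solution for some $x\in[0,a]$.

Let $c\in\ell^2$ be real and nonzero. Call $l$ \emph{dominant} if $|c_k|\leq\e^{\eps|k-l|}|c_l|$ for all $k$. For a given $k$, any $l$ that maximizes $\e^{-\eps|k-l|}|c_l|$ is dominant and satisfies $|c_k|\leq\e^{-\eps|k-l|}|c_l|$. Applying the property above to shifts of $c$, we get
$$
\|c\|_2^2\leq C\sum_{l\text{ dominant}}|c_l|^2\leq C'\sum_j|f_c(x+ja)|^2,
$$
with constants independent of $x$ and $c$.
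\end{proof}

Let $g$ be continuous, positive on a bounded open interval and zero elsewhere. We say that $g$ has property $(S_\ell)$ if, for every $n$,
$$
\det\big[g(x_i-y_k)\big]_{i,k=1}^n>0
$$
whenever $x_1<\dots<x_n$, $y_{k+1}-y_k\geq\ell$ for all $k$, and all diagonal entries are positive. If a diagonal entry vanishes, the matrix contains a zero block whose dimensions add up to $n+1$, and the determinant is zero. Thus $(S_\ell)$ makes the determinant nonnegative in all cases.

For $g=g_N$ and integers $y_k$, the positivity of these determinants is the theorem of Schoenberg and Whitney \cite{SW}, which Kloos and St\"ockler \cite{KS} applied to Gabor frames. The next lemma extends it to all $1$-separated nodes, where the translates no longer share a knot sequence.

\begin{lemma}\label{lem:SW}
{\rm(a)} Every $g\in\cU_\ell$ has property $(S_\ell)$.

{\rm(b)} If $g$ has property $(S_\ell)$, then so does $g\ast\chi_{[-\ell/2,\ell/2]}$.
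\end{lemma}

\begin{proof}
In both parts we use induction on $n$, the case $n=1$ being trivial. If an entry next to the diagonal vanishes, then the matrix is block triangular and the induction hypothesis applies. So we assume that all entries on the three central diagonals are positive.

(a) This assumption gives $y_i\leq y_{i+1}-\ell<x_i<x_{i+1}<y_i+\ell\leq y_{i+1}$ for $1\leq i<n$. For $n\geq3$ we would have both $x_2<y_2$ and $y_2<x_2$, so $n=2$. The claim now follows from $g(x_1-y_1)>g(x_2-y_1)$ and $g(x_2-y_2)>g(x_1-y_2)$.

(b) Property $(S_\ell)$ is invariant under translation. We may therefore suppose that $g$ is positive exactly on $(0,L)$ and consider $G(x)=\int_{x-\ell}^xg$. Our assumption reads
$$
y_{i+1}<x_i<x_{i+1}<y_i+L+\ell,\qquad1\leq i<n.
$$
Let $M_k$ be the minor of $[G(x_i-y_k)]$ obtained by deleting the first row and the $k$th column. By induction, $M_k>0$. The function
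$$
F=\sum_{k=1}^n(-1)^{k-1}M_kG(\cdot-y_k)
$$
vanishes at $x_2,\dots,x_n$, and $F(x_1)$ is the determinant in question.

Suppose that $F(x_1)\leq0$. Since $F(y_2)=M_1G(y_2-y_1)>0$, there is a zero $z_1\in(y_2,x_1]$. Put $z_0=y_1$, $z_i=x_i$ for $2\leq i\leq n$, and $z_{n+1}=y_n+L+\ell$. Then $z_0<\dots<z_{n+1}$ are zeros of $F$. With $M_0=M_{n+1}=0$ we have
$$
F'=\sum_{k=1}^{n+1}(-1)^{k-1}\varphi_k,\qquad\varphi_k=M_k\,g(\cdot-y_k)+M_{k-1}\,g(\cdot-y_{k-1}-\ell).
$$
Hence the matrix $\big[\int_{z_{i-1}}^{z_i}\varphi_k\big]_{i,k=1}^{n+1}$ is singular.

By multilinearity, its determinant is a combination with positive coefficients of the integrals
$$
\int_{z_0}^{z_1}\!\cdots\int_{z_n}^{z_{n+1}}\det\big[g(t_i-\eta_k)\big]_{i,k=1}^{n+1}\,dt_{n+1}\cdots dt_1,
$$
where $\eta_1=y_1$, $\eta_{n+1}=y_n+\ell$, and $\eta_k\in\{y_{k-1}+\ell,\,y_k\}$ for $2\leq k\leq n$. For each choice, $\eta_{k+1}\geq y_k+\ell\geq\eta_k+\ell$, so the integrand is nonnegative. We also have $z_i>\eta_i$ and $z_{i-1}<\eta_i+L$ for every $i$. Thus $(z_{i-1},z_i)$ meets $(\eta_i,\eta_i+L)$, and the integrand is positive on a nonempty open set. The determinant is therefore positive, a contradiction.
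\end{proof}

It remains to locate a square block in $P(x)$. This step follows \cite{GS,KS}, and essentially the same block appears in \cite{BK}.

\begin{proof}[Proof of Theorem~\ref{th:class}]
After a translation, $g$ is positive exactly on $(0,L)$, where $a<\min(L,\lambda)$ and $\lambda\geq\ell$. Given $x$, choose $j_0$ with $\delta_0:=x+j_0a\in[L-a,L)$, and put $\delta_i=\delta_0-i(\lambda-a)$. Let $m\geq0$ be the least index with $\delta_m<\lambda$. If $m\geq1$, then $\delta_m\geq a$. So in all cases $\delta_0,\dots,\delta_m\in(0,L)$.

Let $J=\{j_0,\dots,j_0+m\}$ and $K=\{0,\dots,m\}$. The $J\times K$ submatrix of $P(x)$ has the positive diagonal entries $g(\delta_i)$, so it is invertible by Lemma~\ref{lem:SW}. The strict inequalities $\delta_0+\lambda>L$ and $\delta_m-\lambda<0$ show that the rows in $J$ are supported in $K$, also after a small change of $x$. Now apply Lemma~\ref{lem:criteria}(a).
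\end{proof}

\section{The frame set of $g_2$ below $b=2$}\label{sec3}

In this section $g=g_2$, $1<b<2$ and $a<\lambda$. Put $d=1-\lambda$ and $\eta=2\lambda-1$, so that $d+\eta=\lambda$. Let $c$ be a bounded real solution of $P(x)c=0$, and write
$$
X=x+a\Z,\qquad u_k=(-1)^kc_k,\qquad v_k=u_{k+1}-u_k.
$$

\begin{lemma}\label{lem:hat1}
If $b\leq3/2$, then $c=0$.
\end{lemma}

\begin{proof}
For each $k$ there is a point $k\lambda+\delta\in X$ with $|\delta|\leq a/2$. Since $2\lambda-|\delta|>1$, its equation is
$$
(1-|\delta|)u_k=(d+\delta)_+u_{k+1}+(d-\delta)_+u_{k-1}.
$$
The coefficient on the left exceeds the sum of those on the right by $\min(\eta-|\delta|,\lambda-2|\delta|)$. This is at least $(\lambda-a)/2$, because $\eta\geq\lambda/2$. Hence $\|u\|_\infty\leq\big(1-\frac{\lambda-a}2\big)\|u\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:hat2}
If $b>3/2$ and $X$ meets $\lambda\Z+(-\eta,\eta)$, then $c=0$.
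\end{lemma}

\begin{proof}
Now $0<\eta<d$. The equation at a point $k\lambda+\delta\in X$ can be written as
\begin{align}
(d+\delta)v_k-(d-\delta)v_{k-1}&=(\eta-|\delta|)u_k&&\text{if }|\delta|<\eta,\label{eq:I}\\
(d-\delta)v_{k-1}+(\delta-\eta)v_{k+1}&=\lambda v_k&&\text{if }\eta\leq\delta\leq d.\label{eq:II}
\end{align}
Every point of $X$ is of one of these two types. Fix a point of the first type, with index $k$. Changing the sign of $c$ if necessary, we assume that $u_k\geq0$.

If $v_k\leq0\leq v_{k-1}$, then \eqref{eq:I} gives $u_{k-1}=u_k=u_{k+1}=0$. Each row of $P(x)$ involves at most four consecutive unknowns. Since $a<\lambda$, each unknown is the last one in some row and the first one in some row. It follows that $c=0$.

Otherwise $v_k>0$ or $v_{k-1}<0$. The reflection $X\mapsto-X$, $c_l\mapsto c_{-l}$ exchanges these cases, so suppose that $v_k>0$. Let $\mu=\frac{d+\eta}{d-\eta}>1$. We claim that
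\begin{equation}\label{eq:cone}
v_l>0\quad\text{and}\quad v_{l-1}\leq\mu v_l\qquad\text{for all }l\geq k.
\end{equation}
For $l=k$ this follows from \eqref{eq:I}. Assume it for the indices $k,\dots,l$, so that $u_{l+1}>0$. The interval $(l\lambda+\eta,(l+1)\lambda+\eta)$ contains a point of $X$. If this point is of the first type, then \eqref{eq:I}, with index $l+1$, gives $v_{l+1}\geq v_l/\mu$. If not, it equals $l\lambda+\delta$ with $\eta<\delta\leq d$, and \eqref{eq:II} gives
$$
(\delta-\eta)v_{l+1}\geq\big(\lambda-\mu(d-\delta)\big)v_l=\mu(\delta-\eta)v_l.
$$
This proves \eqref{eq:cone}.

Consequently $u_l$ increases to a finite positive limit, and $v_l\to0$ as $l\to\infty$. The rotation by $a$ of $\R/\lambda\Z$ is recurrent. Hence, for some $\eps>0$, equation \eqref{eq:I} holds with $|\delta|\leq\eta-\eps$ for arbitrarily large indices. Its left side tends to zero and its right side does not, a contradiction.
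\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hat}]
The listed pairs have $q\geq2$, hence $b\geq7/4$, and they do not give frames by Proposition~\ref{known}(2). Consider any other pair. For $b\leq1$ we use Theorem~\ref{th:class}, and for $1<b\leq3/2$ we use Lemmas~\ref{lem:hat1} and \ref{lem:criteria}(b). Let $b>3/2$. Modulo $\lambda$, the set $X$ is either dense or a coset of $(\lambda/q)\Z$ with $\lambda/q<2(2-b)\lambda=2\eta$. So Lemma~\ref{lem:hat2} applies for every $x$, and Lemma~\ref{lem:criteria}(b) completes the proof.
\end{proof}

\section{The strip $1\leq b\leq2-1/\sqrt{N+1}$ for $N\geq3$}\label{sec4}

The system $\cG(g_N,a,b)$ is a frame if and only if $\cG(\widehat g_N,b,a)$ is, where $\widehat g_N(\xi)=\big(\frac{\sin\pi\xi}{\pi\xi}\big)^N$. We show that a row operation makes the columns of the corresponding matrix diagonally dominant. This yields a bound in $\ell^1$, which we transfer to $\ell^2$ by the following form of Sj\"ostrand's lemma; see \cite{ShS} or the appendix of \cite{GOR}.

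\begin{prop}\label{prop:Sj}
Let $Y,Z\subset\R$ be uniformly separated sets, and let $M=[M_{y,z}]_{y\in Y,z\in Z}$ satisfy $|M_{y,z}|\leq C(1+|y-z|)^{-2}$. If $M$ is bounded below on $\ell^1$, then it is bounded below on $\ell^2$.
\end{prop}

\begin{lemma}\label{lem:dominance}
Suppose that there is an even real sequence $\rho\in\ell^1(\Z)$ such that $H=\sum_n\rho_n\widehat g_N(\cdot-nb)$ has the following properties.
\begin{enumerate}
\item[(i)] $H(b/2)\neq0$, and $H(b/2+nb)=0$ for all integers $n\neq0,-1$.
\item[(ii)] $\Delta(\xi):=|H(\xi)|-\sum_{n\neq0}|H(\xi+nb)|>0$ for $|\xi|<b/2$.
\end{enumerate}
Then $\cG(g_N,a,b)$ is a frame for every $a<1/b$.
\end{lemma}

\begin{proof}
The function $H$ is even, and $\xi\mapsto(H(\xi+nb))_n$ is continuous with values in $\ell^1$. Fix $\xi$, and let
$$
M(\xi)=[\widehat g_N(\xi+jb-k/a)]_{j,k},\qquad\widetilde M=[H(\xi+jb-k/a)]_{j,k}.
$$
Both are bounded on $\ell^1$, and $\widetilde Mc=\rho\ast(M(\xi)c)$. For each $k$, choose $j_k$ such that $\delta_k=\xi+j_kb-k/a$ lies in $[-b/2,b/2]$. The $j_k$ are distinct, because $1/a>b$. Summing the triangle inequality over the rows $j_k$ gives
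\begin{equation}\label{eq:l1}
\|\widetilde Mc\|_1\geq\sum_k\Delta(\delta_k)|c_k|.
\end{equation}

Let $0<2\eps<\min(b,1/a-b)$, and let $B$ be the set of $k$ with $|\delta_k|>b/2-\eps$. Write $c=c'+c''$, where $c''$ is the part supported in $B$. By \eqref{eq:l1} and (ii), $\|c'\|_1\leq C_\eps\|\widetilde Mc\|_1$. Hence also $\|\widetilde Mc''\|_1\leq C'_\eps\|\widetilde Mc\|_1$.

For $k\in B$ there is an integer $i_k$ with $|k/a-\xi-(i_k+\frac12)b|<\eps$. If $\eps$ is small, then by (i) the $k$th column of $\widetilde M$ lies within $\ell^1$-distance $|H(b/2)|$ of $H(b/2)(e_{i_k}+e_{i_k+1})$, where the $e_i$ are the unit vectors. For $k<k'$ in $B$ we have $(i_{k'}-i_k)b>1/a-2\eps>b$, so these vectors have disjoint supports. Therefore $\|\widetilde Mc''\|_1\geq|H(b/2)|\,\|c''\|_1$.

It follows that $\widetilde M$, and hence $M(\xi)$, is bounded below on $\ell^1$. By Proposition~\ref{prop:Sj}, $M(\xi)$ is bounded below on $\ell^2$. The bound is uniform in $\xi$, because $M(\xi)$ is norm continuous by Schur's test and $M(\xi+b)$ is $M(\xi)$ with its rows shifted. Proposition~\ref{prop:RS}(a), applied to $\cG(\widehat g_N,b,a)$, gives the result.
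\end{proof}

For the rest of this section, $N\geq3$, $1\leq b\leq2-1/\sqrt{N+1}$, and $m$ denotes an odd integer. Put
$$
\theta=\frac{\pi b}2,\qquad\phi=\pi-\theta\in\Big[\frac\pi{2\sqrt{N+1}},\frac\pi2\Big],\qquad S(t)=\frac{\sin\theta t}{\theta t},
$$
so that $\widehat g_N(tb/2)=S(t)^N$. Let
$$
r_m=\frac{S(m)}{S(1)}=\frac{\sin m\phi}{m\sin\phi},\qquad\nu_m=\frac{\sin(m+1)\phi}{\sin2\phi}\quad(\text{if }\phi<\pi/2).
$$
With $\omega(x)=\sin\min(x,\pi/2)$, define for $|m|\geq3$
$$
q_m=\frac{\sqrt2}{|m|}\quad\text{if }\phi\geq\frac\pi4,\qquad q_m=\frac{\omega(|m|\phi)}{|m|\sin\phi}\quad\text{if }\phi<\frac\pi4.
$$

\begin{lemma}\label{lem:numbers}
The following hold.
\begin{enumerate}
\item[(a)] For $|m|\geq3$ we have $q_m\geq\max(|r_m|,1/|m|)$. If $\phi\leq3\pi/8$, then also $|\nu_m|\leq|m|q_m$.
\item[(b)] $\sum_{m\geq3}m|r_m|^N<\frac13$.
\item[(c)] $2\sum_{m\geq3}q_m^N<\frac13$. If $\phi<\pi/4$, then even $q_3^N+2\sum_{m\geq3}q_m^N<\frac13$.
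\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) is clear, and so is the second if $\pi/4\leq\phi\leq3\pi/8$. If $\phi<\pi/4$, we combine $\sin2\phi\geq\sqrt2\sin\phi$ with
$$
|\sin(m+1)\phi|\leq\omega\big(\tfrac43|m|\phi\big)\leq\tfrac43\,\omega(|m|\phi),
$$
which holds since $\omega$ is nondecreasing and concave.

For (b) and (c) we use the sums over odd integers $\sum_{m\geq3}m^{-3}<0.052$ and $\sum_{m\geq3}m^{-4}<0.015$.

Let $\phi\geq\pi/4$. Then $\sin^2\phi\geq2\phi/\pi$ by concavity. The Fourier series $\sum_{m\geq1}m^{-2}\sin^2m\phi=\pi\phi/4$ gives
$$
\sum_{m\geq3}m|r_m|^N\leq\sqrt2\sum_{m\geq3}r_m^2=\sqrt2\Big(\frac{\pi\phi}{4\sin^2\phi}-1\Big)\leq\sqrt2\Big(\frac{\pi^2}8-1\Big)<0.331.
$$
Also $2\sum_{m\geq3}q_m^N<4\sqrt2\cdot0.052<0.3$.

Let $\phi<\pi/4$. Then $N\geq4$, $N\phi^2\geq\pi^2/5$ and $\sin^2\phi\geq8\phi^2/\pi^2\geq2/(N+1)$. It suffices to prove
\begin{equation}\label{eq:qm}
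q_m^N\leq\tfrac{25}4\,m^{-4},\qquad m\geq3,
\end{equation}
since this bounds the sum in (b) by $0.325$ and the larger sum in (c) by $0.27$. The function $q(y)=\omega(y\phi)/(y\sin\phi)$ satisfies $q(1)=1$ and
$$
\frac{yq'(y)}{q(y)}=\begin{cases}y\phi\cot y\phi-1\leq-y^2\phi^2/3,&y\phi\leq\pi/2,\\-1,&y\phi\geq\pi/2.\end{cases}
$$
As $\min(N,3N\phi^2)\geq4$, the function $y^4q(y)^N$ is nonincreasing for $y\geq3$. So \eqref{eq:qm} reduces to $q_3^N\leq25/324=0.077\ldots$. If $3\phi\leq\pi/2$, integration from $1$ to $3$ gives
$$
q_3^N\leq\e^{-4N\phi^2/3}\leq\e^{-4\pi^2/15}<0.073.
$$
If $3\phi>\pi/2$, then $q_3^2=(3\sin\phi)^{-2}\leq\min\big(\frac{N+1}{18},\frac49\big)$. This gives $q_3^N\leq25/324$ for $N=4$ and $q_3^N<0.065$ for $N\geq5$.
\end{proof}

\begin{lemma}\label{lem:column}
Let $0<s\leq1$, $R_m=S(m-s)/S(1-s)$ and $R=\max(R_{-1},0)$. Then $R<1$ and
\begin{equation}\label{eq:column}
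\sum_{m\neq1}\big|R_m^N-R^Nr_m^N\big|<\tfrac13(1-R^N).
\end{equation}
\end{lemma}

\begin{proof}
We have $\sin\theta(m-s)=\sin(m\phi+\theta s)$. In particular, $R_{-1}>0$ if and only if $\theta s<\phi$.

\emph{Case 1: $\theta s<\phi$.} The identity
$$
\sin(m\phi+\theta s)\sin\phi=\sin m\phi\,\sin(\phi-\theta s)+\sin(m+1)\phi\,\sin\theta s
$$
gives $S(m-s)-r_mS(1+s)=\frac s{m-s}E_m$, where
$$
E_m=(m+1)r_mS(1+s)+\frac{\sin(m+1)\phi}{\sin\phi}S(s).
$$
Here $E_1=2D$ with $D=S(1+s)+S(s)\cos\phi>0$. Hence $R<1$, and
$$
Q_m:=\frac{R_m-Rr_m}{1-R}=\frac{1-s}{m-s}\cdot\frac{E_m}{2D}.
$$
We claim that $|Q_m|\leq q_m$ for $|m|\geq3$. Note that $\frac{1-s}{|m-s|}\leq\frac1{|m|}$.

If $\phi\leq3\pi/8$, then $E_m/(2D)$ is a convex combination of $\frac{m+1}2r_m$ and $\nu_m$, and the claim follows from Lemma~\ref{lem:numbers}(a).

If $\phi>3\pi/8$, we write
$$
E_m\sin\phi=\operatorname{Im}\Big(\e^{im\phi}\big(\tfrac{m+1}mS(1+s)+\e^{i\phi}S(s)\big)\Big).
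$$
Thus $E_m^2\leq\big(\frac{4D}{3\sin\phi}\big)^2+S(s)^2$. Since $|m|\leq\frac32|m-s|$, we obtain
\begin{equation}\label{eq:Qm}
m^2Q_m^2\leq\frac4{9\sin^2\phi}+\frac9{16}\Big(\frac{(1-s)S(s)}D\Big)^2.
\end{equation}
The function $1-x\cot x$ is a power series in $x^2$ with nonnegative coefficients and no constant term. Therefore
\begin{align*}
\frac{(1+s)D}{S(s)}&=\frac{\sin\theta}\theta\big(\theta s\cot\theta s-\theta\cot\theta\big)\\
&\geq(1-s^2)\Big(\frac{\sin\theta}\theta-\cos\theta\Big)\geq\frac2\pi(1-s^2),
\end{align*}
because $\frac{\sin\theta}\theta-\cos\theta$ increases on $[\pi/2,5\pi/8]$. So the right side of \eqref{eq:Qm} is at most $0.53+9\pi^2/64<2$. This proves the claim.

Now $R_m=Rr_m+(1-R)Q_m$ with $|r_m|,|Q_m|\leq q_m$. The binomial theorem gives $|R_m^N-R^Nr_m^N|\leq q_m^N(1-R^N)$ for $|m|\geq3$. The term $m=-1$ vanishes, and \eqref{eq:column} follows from Lemma~\ref{lem:numbers}(c).

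\emph{Case 2: $\theta s\geq\phi$.} Here $R=0$. Put $t=1-s$, so that $0\leq\theta t\leq\pi-2\phi$.

Suppose first that $\theta t\leq\pi/2$. Then
$$
t\leq\frac1{\theta S(t)}\leq\frac23.
$$
The first inequality says that $\sin\theta t\leq1$. For $\theta\geq3\pi/4$ the second follows from $S(t)\geq2/\pi$. For $\theta<3\pi/4$ put $x=\pi-2\phi\in[0,\pi/2]$; the convexity of $x/\sin x$ gives $1/S(t)\leq x/\sin x\leq(\pi+x)/3=2\theta/3$. Consequently $|R_m|\leq\frac2{3|m-s|}$. This is at most $1/|m|$ for $|m|\geq3$, and at most $1/2$ for $m=-1$. The sum in \eqref{eq:column} is thus less than $2\cdot0.052+\frac18<\frac13$.

Suppose next that $\pi/2<\theta t\leq\pi-2\phi$. Then $\phi<\pi/4$, and
$$
R_m=\frac{1-s}{m-s}\big(\cos(m-1)\phi-\cot(\theta t)\sin(m-1)\phi\big).
$$
Since $0\leq-\cot\theta t\leq\cot2\phi$, the last factor lies between $\cos(m-1)\phi$ and $\nu_m$. By Lemma~\ref{lem:numbers}(a), $|R_m|\leq q_m$ for $|m|\geq3$. Since $\nu_{-1}=0$, we also have $|R_{-1}|\leq\cos2\phi\leq\frac13(1+2\cos2\phi)=r_3\leq q_3$. Lemma~\ref{lem:numbers}(c) gives \eqref{eq:column}.
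\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strip}]
Necessity is Proposition~\ref{known}(1). By Theorems~\ref{th:class} and \ref{th:hat}, we need only prove sufficiency for $N\geq3$ and $b\geq1$. We work in the Banach algebra of absolutely convergent Laurent series on $|z|=1$, where $\|\cdot\|$ is the $\ell^1$-norm of the coefficients. Write
$$
\sum_mr_m^Nz^m=(z+z^{-1})(1+\alpha),\qquad\alpha=\sum_{m\geq3}r_m^N\,\frac{z^m+z^{-m}}{z+z^{-1}}.
$$
The last quotient is a Laurent polynomial in $z^2$ of norm $m$. So $\|\alpha\|<\frac13$ by Lemma~\ref{lem:numbers}(b), and $(1+\alpha)^{-1}=\sum_n\rho_nz^{2n}$ with an even real $\rho\in\ell^1$. The corresponding function $H$ satisfies
\begin{equation}\label{eq:H}
\sum_mH\big((m-s)b/2\big)z^m=(1+\alpha)^{-1}\sum_mS(m-s)^Nz^m.
\end{equation}
For $s=0$ this equals $S(1)^N(z+z^{-1})$, which is condition (i) of Lemma~\ref{lem:dominance}.

For $0<s\leq1$, Lemma~\ref{lem:column} gives
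$$
\sum_mR_m^Nz^m=R^N\sum_mr_m^Nz^m+(1-R^N)z(1+\beta),\qquad\|\beta\|<\tfrac13.
$$
Hence \eqref{eq:H} equals
$$
S(1-s)^N\Big(R^N(z+z^{-1})+(1-R^N)z(1+\gamma)\Big),\qquad\gamma=\frac{\beta-\alpha}{1+\alpha},
$$
and $\|\gamma\|\leq(\|\alpha\|+\|\beta\|)/(1-\|\alpha\|)<1$. The coefficient of $z$ therefore exceeds the sum of the moduli of all other coefficients by at least $S(1-s)^N(1-R^N)(1-\|\gamma\|)>0$. This is condition (ii) at $\xi=(1-s)b/2$. Since $H$ is even, (ii) holds for all $|\xi|<b/2$, and Lemma~\ref{lem:dominance} applies.
\end{proof}

\section{Almost all lattices}\label{sec5}

For $b\leq1$, Theorem~\ref{th:generic} is contained in Theorem~\ref{th:class}. We therefore assume in this section that
$$
b>1,\qquad b\notin\Z,\qquad a<\lambda,\qquad a\notin\Q+\lambda\Q.
$$
In particular, $a/\lambda$ is irrational. We use the translate
$$
g(y)=g_N(y-N/2)=\frac1{(N-1)!}\sum_{i=0}^N(-1)^i\binom Ni(y-i)_+^{N-1}.
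$$
It is log-concave, being a convolution of log-concave functions. It is strictly log-concave on $(0,N)$, because its pieces there are nonconstant polynomials.

From Belov and Kulikov \cite{BK} we take the idea that a single injective block suffices, since the irrational rotation carries it into every $P(x)$. The difficulty is to show that such a block exists. We do so by following the kernel of $P(x)$ as $x$ crosses the knots.

Let $\K=\R(t)$ be the field of rational functions. Let $P^+(x)$ be the matrix over $\K$ whose $(j,k)$ entry is the polynomial that agrees with $g(t+ja-k\lambda)$ for $t$ immediately to the right of $x$. Define $P^-(x)$ in the same way from the left. For $i,l\in\Z$,
\begin{equation}\label{eq:shift}
P^\pm(x+ia-l\lambda)_{j,k}(t)=P^\pm(x)_{j+i,k+l}(t-ia+l\lambda).
\end{equation}
The $j$th rows of $P^+(x)$ and $P^-(x)$ can differ only if $x+ja\in\Z+\lambda\Z$. By the hypothesis on $a$, \emph{the matrices $P^+(x)$ and $P^-(x)$ differ in at most one row.}

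In each of $P(x)$, $P^+(x)$ and $P^-(x)$, the nonzero entries of row $j$ fill a nonempty interval $[\alpha_j,\beta_j]$ of integers. Since $a<\lambda$, the sequences $\alpha_j$ and $\beta_j$ increase in steps of $0$ or $1$. In $P^\pm(x)$ each row has at least $w:=\lfloor Nb\rfloor\geq2$ nonzero entries.

Fix one of these matrices. For a nonempty interval $J\subset\Z$, finite or not, let $K_J=\bigcup_{j\in J}[\alpha_j,\beta_j]$. Let $V_J$ be the space of all sequences on $K_J$, with entries in $\R$ or $\K$ as appropriate, that are annihilated by the rows in $J$. Adding an adjacent row introduces at most one new unknown, and its coefficient is nonzero. Hence
\begin{equation}\label{eq:inj}
\text{the restriction map }V_{J'}\to V_J\text{ is injective whenever }J\subset J'.
\end{equation}
We write $V^\pm(x)$ for the space $V_\Z$ of $P^\pm(x)$. Let $r$ be the minimum of $\dim_\K V_J$ over all finite $J$ and all matrices $P^\pm(x)$. A finite interval $J$ with $\dim_\K V_J=r$ is called \emph{minimal} for the matrix in question.

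\begin{lemma}\label{lem:minimal}
Every $P^\pm(x)$ has minimal intervals arbitrarily far to the left and to the right. If $J$ contains a minimal interval, then the restriction $V^\pm(x)\to V_J$ is bijective. In particular, $\dim V^\pm(x)=r$.
\end{lemma}

\begin{proof}
Let $J_0$ be minimal for $P^+(x_0)$ or $P^-(x_0)$. For $x'$ in an open interval $O$ adjacent to $x_0$, both matrices $P^\pm(x')$ have the same rows $j\in J_0$ as this matrix. Given $x$, we have $x+ia\in O+\lambda\Z$ for arbitrarily large positive and negative $i$. For these $i$, the interval $J_0+i$ is minimal for $P^\pm(x)$ by \eqref{eq:shift}.

By \eqref{eq:inj}, all finite intervals containing a minimal one are minimal, and the restriction maps between them are bijective. So every solution on a minimal interval extends uniquely to $\Z$. Together with \eqref{eq:inj}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:rank}
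We have $r\leq w-2$.
\end{lemma}

\begin{proof}
The matrices $P^+(0)$ and $P^-(0)$ differ only in row $0$. The rows $j\leq-1$ involve exactly the columns $k\leq-1$. By Lemma~\ref{lem:minimal}, $V^+(0)$ and $V^-(0)$ have the same restriction to these columns. Since $\beta_1=0$, the rows $j\geq1$ then determine all remaining coordinates. Thus $V^+(0)=V^-(0)$.

This space is annihilated by the difference of the two rows with index $0$, and by rows $0$ and $1$ of $P^+(0)$. These three vectors are supported in $[-w,0]$. In the columns $0,-1,-2$, the first vector equals $\big(t^{N-1}/(N-1)!,\,0,\,0\big)$, because $\lambda,2\lambda\notin\Z$. The minor of the other two in the columns $-1,-2$ takes at $t=0$ the value
$$
g(\lambda)g(2\lambda+a)-g(2\lambda)g(\lambda+a),
$$
which is negative by strict log-concavity. So the three vectors are independent. By \eqref{eq:inj}, restriction to $[-w,0]$ is injective on $V^+(0)$. Hence $r\leq(w+1)-3$.
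\end{proof}

\begin{lemma}\label{lem:constant}
Let $I=\{1,\dots,w-1\}$. The restriction of $V^\pm(x)$ to $I$ is a space $W\subset\K^I$ that depends neither on $x$ nor on the sign. It has a basis in $\R^I$.
\end{lemma}

\begin{proof}
Denote the restriction by $W^\pm(x)$. Suppose that $P^+(x)$ and $P^-(x)$ differ in row $j$. Then $I\subset(-\infty,\beta_{j-1}]$ or $I\subset[\alpha_{j+1},\infty)$. Indeed, otherwise $I$ would contain $[\alpha_j,\beta_j]$, which has at least $w$ elements. By Lemma~\ref{lem:minimal}, $W^\pm(x)$ is therefore determined by the rows before $j$ alone, or by the rows after $j$ alone. It follows that $W^+(x)=W^-(x)$ for every $x$.

By the same lemma, $W^+(x)$ is determined by the rows in any minimal interval $J$ with $I\subset K_J$. These rows are the same in $P^\pm(x')$ for $x'$ immediately to the right of $x$. The same argument works on the left. So $W^\pm(x)$ is locally constant, and hence equal to a fixed space $W$.

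By \eqref{eq:shift} with $l=0$, the space $W$ is invariant under the substitution $t\mapsto t+a$. The entries of its reduced echelon basis are thus periodic rational functions, that is, constants.
\end{proof}

\begin{lemma}\label{lem:zero}
We have $r=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank}, $\dim W<|I|$. By Lemma~\ref{lem:constant}, some nonzero $p\in\R^I$ annihilates $W$. Using \eqref{eq:shift} with $i=0$, we see that every $c\in V^\pm(x)$ satisfies the recurrence
$$
\sum_{k\in I}p_kc_{k+l}=0,\qquad l\in\Z.
$$
A solution of this recurrence is determined by its restriction to $I$. So $V^\pm(x)$ consists of exactly those solutions whose restriction lies in $W$. In particular, it is independent of $x$ and has a basis of real sequences.

These sequences span an $r$-dimensional complex space, which is shift invariant by \eqref{eq:shift}. Each element $c$ of it satisfies $\sum_kc_kg(x-k\lambda)=0$ for all $x$. If $r>0$, the shift has an eigenvector $c_k=\e^{2\pi i\zeta k\lambda}$ in this space, with $\zeta\in\mathbb C$. Then
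$$
\sum_k\e^{-2\pi i\zeta(x-k\lambda)}g(x-k\lambda)=0,\qquad x\in\R.
$$
Taking Fourier coefficients gives $\widehat g(\zeta+nb)=0$ for all $n\in\Z$. All complex zeros of $\widehat g$ are integers, so $b\in\Z$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
Let $J_0$ and $O$ be as in the proof of Lemma~\ref{lem:minimal}. By Lemma~\ref{lem:zero}, the polynomial matrix with rows $J_0$ and columns $K_{J_0}$ has a nonzero minor of order $|K_{J_0}|$. So the real matrix $P(x')$ has $V_{J_0}=\{0\}$ for all $x'$ in an open subinterval of $O$.

Let $x\in\R$. Since $a\Z+\lambda\Z$ is dense, $P(x)$ has $V_{J_0+i}=\{0\}$ for some $i$. Choose a finite interval $J\supset J_0+i$ such that $0\in K_J$ and $x+ja\notin\Z+\lambda\Z$ for both endpoints $j$ of $J$. Then $V_J=\{0\}$ by \eqref{eq:inj}, and $K_J$ does not change when $x$ moves slightly. Lemma~\ref{lem:criteria}(a) completes the proof.
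\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) follows from Theorems~\ref{th:strip} and \ref{th:hat}, and from Proposition~\ref{known}(2) with $ab=1/2$. By Theorem~\ref{th:generic}, the set $\Omega_N\setminus\cF(g_N)$ lies in the union of the lines $b=2,3,\dots$ and the countably many curves $a=u+v/b$ with $u,v\in\Q$. Together with Proposition~\ref{known}(1), this proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKO} A.~G.~D. Atindehou, C.~Frederick, Y.~B. Kouagou, and K.~A. Okoudjou, \emph{On the frame set of the second-order B-spline}, Appl. Comput. Harmon. Anal. \textbf{62} (2023), 237--250.

\bibitem{AKO} A.~G.~D. Atindehou, Y.~B. Kouagou, and K.~A. Okoudjou, \emph{Frame sets for generalized $B$-splines}, arXiv:1804.02450.

\bibitem{BK} Yu.~Belov and A.~Kulikov, \emph{Frames for compactly supported functions with irrational density}, arXiv:2512.04594.

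\bibitem{ChrP} O.~Christensen, \emph{Six problems in frame theory}, arXiv:1308.5065.

\bibitem{Chr} O.~Christensen, \emph{An introduction to frames and Riesz bases}, 2nd ed., Birkh\"auser, 2016.

\bibitem{CKK1} O.~Christensen, H.~O. Kim, and R.~Y. Kim, \emph{On Gabor frames generated by sign-changing windows and B-splines}, arXiv:1503.02160.

\bibitem{CKK2} O.~Christensen, H.~O. Kim, and R.~Y. Kim, \emph{On the Gabor frame set for compactly supported continuous functions}, arXiv:1602.05717.

\bibitem{DS} X.-R. Dai and Q.~Sun, \emph{The $abc$-problem for Gabor systems}, Mem. Amer. Math. Soc. \textbf{244} (2016).

\bibitem{DGLST} J.~de~Dios~Pont, K.~Gr\"ochenig, L.~Liehr, I.~Shafkulovska, and M.~A. Taylor, \emph{Gabor frames of totally positive functions: a complete characterization}, arXiv:2608.04992.

\bibitem{FP} Faulhuber and Petersen, \emph{The frame set of the first Hermite function}, arXiv:2609.02610.

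\bibitem{FK} H.~G. Feichtinger and N.~Kaiblinger, \emph{Varying the time-frequency lattice of Gabor frames}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2001--2023.

\bibitem{GhS1} R.~Ghosh and A.~A. Selvan, \emph{On Gabor frames generated by B-splines, totally positive functions, and Hermite functions}, arXiv:2304.11322.

\bibitem{GhS2} R.~Ghosh and A.~A. Selvan, \emph{Obstructions for Gabor frames of the second order B-spline}, arXiv:2310.01141.

\bibitem{Gro} K.~Gr\"ochenig, \emph{Foundations of time-frequency analysis}, Birkh\"auser, 2001.

\bibitem{GroM} K.~Gr\"ochenig, \emph{The mystery of Gabor frames}, J. Fourier Anal. Appl. \textbf{20} (2014), 865--895.

\bibitem{GroP} K.~Gr\"ochenig, \emph{Partitions of unity and new obstructions for Gabor frames}, preprint, 2015.

\bibitem{GJKP} K.~Gr\"ochenig, A.~J.~E.~M. Janssen, N.~Kaiblinger, and G.~E. Pfander, \emph{Note on B-splines, wavelet scaling functions, and Gabor frames}, IEEE Trans. Inform. Theory \textbf{49} (2003), 3318--3320.

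\bibitem{GOR} K.~Gr\"ochenig, J.~Ortega-Cerd\`a, and J.~L. Romero, \emph{Deformation of Gabor systems}, Adv. Math. \textbf{277} (2015), 388--425.

\bibitem{GS} K.~Gr\"ochenig and J.~St\"ockler, \emph{Gabor frames and totally positive functions}, Duke Math. J. \textbf{162} (2013), 1003--1031.

\bibitem{HL} M.~Hasannasab and J.~Lemvig, \emph{The zero set of the Zak transform of B-splines with applications to Gabor frames}, arXiv:2609.13116.

\bibitem{KS} T.~Kloos and J.~St\"ockler, \emph{Zak transforms and Gabor frames of totally positive functions and exponential B-splines}, J. Approx. Theory \textbf{184} (2014), 209--237.

\bibitem{Lem} J.~Lemvig, \emph{A new family of hyperbolic slits in the Gabor frame set of B-spline generators}, arXiv:2601.07642.

\bibitem{LN} J.~Lemvig and K.~H. Nielsen, \emph{Counterexamples to the B-spline conjecture for Gabor frames}, J. Fourier Anal. Appl. \textbf{22} (2016), 1440--1451.

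\bibitem{RS} A.~Ron and Z.~Shen, \emph{Weyl--Heisenberg frames and Riesz bases in $L_2(\R^d)$}, Duke Math. J. \textbf{89} (1997), 237--282.

\bibitem{SW} I.~J. Schoenberg and A.~Whitney, \emph{On P\'olya frequency functions. III}, Trans. Amer. Math. Soc. \textbf{74} (1953), 246--259.

\bibitem{ShS} C.~E. Shin and Q.~Sun, \emph{Stability of localized operators}, J. Funct. Anal. \textbf{256} (2009), 2417--2439.

\bibitem{SF} A.~Stangl and C.~Frederick, \emph{The frameset of the second-order B-spline along $ab=1/q$}, arXiv:2609.00481.

\end{thebibliography}

\end{document}
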